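# Two-sided variational bounds on tunneling between metastable states in clusters

Claude

*Autonomous unpublished manuscript*

**Abstract.** The tunneling splitting of a two-level system in a glass or cluster is usually estimated from a one-dimensional action integral, with no control of the error. We prove that in any number of dimensions the splitting equals $4\eta e^{-D}$ up to explicit errors. Here $\eta$ is the depth of a reference energy below the ground state, and $D$ is a quantum version of the least action. The errors depend only on $D$ and on ratios of low-lying energies. No symmetry, harmonic approximation or semiclassical limit is assumed. The number $D$ is both a supremum and a minimum, so trial functions bound the splitting from both sides, prefactor included. We deduce a quantitative criterion for the one-dimensional reduction, with constants independent of the number of atoms. We also show that constant transverse eigenvalues of the dynamical matrix do not justify that reduction.

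## I. Introduction

The thermal anomalies of cold glasses are attributed to two-level systems (TLS), pairs of nearly degenerate minima connected by tunneling (Anderson *et al.* 1972, Phillips 1972). Brangian *et al.* (1999) located such pairs in silica clusters and estimated their splitting by the one-dimensional (1D) WKB formula. They tested this reduction by asking whether the remaining eigenvalues of the dynamical matrix stay constant along the path, and noted that the test is only qualitative (see also Daldoss *et al.* 1999). Recent simulations of glasses still rely on a 1D reduction (Khomenko *et al.* 2020, Mocanu *et al.* 2023).

Several many-dimensional methods now exist. Instanton theory gives the leading term as $\hbar\to0$, including for asymmetric wells, and its first correction is known (Richardson and Althorpe 2011, Lawrence *et al.* 2023, Fiechter *et al.* 2025). Path-integral sampling gives statistical estimates for symmetric wells (Trenins *et al.* 2023). The rigorous flux formulas are asymptotic for a fixed potential, and they require the true one-well wave functions under the barrier (Helffer and Sjöstrand 1984, Shapiro 2026). Variational estimates by capacities (Bovier *et al.* 2005) would likewise require the exact ground state. The universal bounds of Kirsch and Simon (1985) hold at finite $\hbar$, but are one-sided and do not determine the prefactor.

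To our knowledge, no earlier result brackets the splitting of a general double well at finite $\hbar$ with the correct prefactor and with constants independent of the dimension. We obtain:

1. a formula for the splitting with explicit upper and lower errors;
2. two dual variational principles that turn trial functions into bounds;
3. an error bound for the 1D reduction;
4. a double well that passes the eigenvalue test exactly, although the 1D splitting is wrong by an arbitrarily large factor.

## II. Analytical methods

We use mass-weighted coordinates $r\in\mathbb R^n$, scaled so that $\hbar=1$:

$$H=-\tfrac12\nabla^2+V(r).\tag{1}$$

The potential is continuous and tends to infinity at infinity. For a cluster, rigid motions are removed by pinning six coordinates, and $V$ is raised outside a region containing the pair of minima. We assume that the lowest levels satisfy $E_0<E_1<E_2$. We put $\delta=E_1-E_0$ and fix $0<\gamma\le E_2-E_1$. All functions are real, and $\psi_k$ are the normalized eigenfunctions.

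Split the first excited state into its positive and negative parts, $\psi_1=sp-cq$. Here $p,q\ge0$ are normalized, $pq=0$, $s,c>0$ and $s^2+c^2=1$. We define the *tunneling splitting* and the *asymmetry* by

$$\Delta_0=2sc\,\delta,\qquad \Delta=|c^2-s^2|\,\delta .\tag{2}$$

These are the relations obeyed by the usual $2\times2$ tunneling Hamiltonian, and $\delta^2=\Delta^2+\Delta_0^2$ holds exactly. If a symmetry exchanging the wells reverses the sign of $\psi_1$, then $\Delta_0=\delta$.

Choose a reference energy $E=E_0-\eta$ with $\eta>0$, and set

$$Q[w]=\int\left[\tfrac12|\nabla w|^2+(V-E)w^2\right]\ge\eta\|w\|^2,\qquad \varepsilon=\frac{\eta+\delta}{\gamma}.\tag{3}$$

A bounded Lipschitz function $\theta$ is *admissible* if

$$\tfrac12\int|\nabla\theta|^2w^2\le Q[w]\quad\text{for all }w.\tag{4}$$

It suffices to check smooth $w$ of compact support. For normalized $f$ write $\langle Y\rangle_f=\int Yf^2$, and let $\mathrm{Var}_f$ be the corresponding variance. We define

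$$D(f,g)=\sup_{\theta\ \rm admissible}\left(\langle\theta\rangle_g-\langle\theta\rangle_f\right).\tag{5}$$

The pointwise condition $\frac12|\nabla\theta|^2\le\max(V-E,0)$ would lead to the least WKB action between two points. Condition (4) keeps the kinetic energy as well.

Bounded, locally Lipschitz weights obeying (4) give the same supremum. Indeed, multiplying such a weight by a cutoff of slope at most $1/R$ preserves (4) up to a factor $1+O(1/R)$, by (3).

Several of our tools are borrowed. Decay estimates from form inequalities are due to Agmon (1982), and weighted resolvent estimates to Combes and Thomas (1973). Definition (5) is modeled on the distances of Kantorovich and of Connes (1989). Weights $\frac12\ln(v/u)$ built from two supersolutions come from Devyver *et al.* (2014), and the moment iteration below follows Aida and Stroock (1994). The dual problem is related to those of Donsker and Varadhan (1975) and Benamou and Brenier (2000). What we add is the sharp two-sided relation between (5) and (2).

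We need two standard identities. Let $Q(\cdot,\cdot)$ be the bilinear form of $Q$. For bounded Lipschitz $Y$,

$$Q[Yw]=Q(w,Y^2w)+\tfrac12\int|\nabla Y|^2w^2.\tag{6}$$

For a positive $C^1$ function $u$ with $Hu$ locally bounded, and $w$ of compact support,

$$Q[w]=\tfrac12\int|\nabla w-w\nabla\ln u|^2+\int w^2\,\frac{(H-E)u}{u}.\tag{7}$$

**Lemma 1.** *For bounded Lipschitz $Y$,*

$$Q[Yp]=(\eta+\delta)\langle Y^2\rangle_p+\tfrac12\langle|\nabla Y|^2\rangle_p,\tag{8}$$

$$\gamma\,\mathrm{Var}_pY\le\tfrac12\langle|\nabla Y|^2\rangle_p,\tag{9}$$

*and likewise for $q$. If $w_\perp$ is the component of $w$ orthogonal to $p$ and $q$, then*

$$\eta\|w_\perp\|^2\le\varepsilon\,Q[w].\tag{10}$$

*Proof.* Since $q$ vanishes where $p>0$, we have $Q(p,Y^2p)=s^{-1}Q(\psi_1,Y^2p)=(\eta+\delta)\langle Y^2\rangle_p$. With (6) this gives (8).

For (9), assume $\langle Y\rangle_p=0$ and $Yp\neq0$. Then $p$, $q$ and $Yp$ are orthogonal. By (8), the form of $H-E_1$ on $a_1p+a_2q+a_3Yp$ equals $\frac12a_3^2\langle|\nabla Y|^2\rangle_p$. By the min-max principle, its largest Rayleigh quotient on this three-dimensional space is at least $E_2-E_1$. This gives (9).

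The unit vector $\psi_*=cp+sq$ is orthogonal to $\psi_1$ and has mean energy $E_1$. Hence $1-\langle\psi_*,\psi_0\rangle^2\le\delta/\gamma$, so $\psi_0$ lies within $\sqrt{\delta/\gamma}$ of the span of $p$ and $q$. That span contains $\psi_1$. The part of $w$ orthogonal to $\psi_0,\psi_1$ has squared norm at most $(Q[w]-\eta\|w\|^2)/\gamma$. Therefore

$$\sqrt\gamma\,\|w_\perp\|\le\sqrt\delta\,\|w\|+\sqrt{Q[w]-\eta\|w\|^2}\le\sqrt{(1+\delta/\eta)\,Q[w]},$$

by the Cauchy–Schwarz inequality. This is (10). ∎

Next put $\beta=1+\delta/(2\eta)$ and define

$$G=2\eta\beta\,(H-E+\eta)^{-1},\qquad u=Gp,\qquad v=Gq .$$

Then $G\psi_1=\psi_1$ and $G\le\beta$. By elliptic regularity and the strong maximum principle, $u$ and $v$ are $C^1$ and strictly positive.

**Lemma 2.** *We have $u\ge p$, $v\ge q$, and*

$$(1-2\varepsilon)\frac{\Delta_0}{4\eta}\le\langle p,Gq\rangle\le\frac{\Delta_0}{4\eta}.\tag{11}$$

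*Proof.* From $su-cv=\psi_1$ we get $su\ge\max(\psi_1,0)=sp$. In the same way $v\ge q$.

Since $p=s\psi_1+c\psi_*$, $q=-c\psi_1+s\psi_*$ and $\langle p,q\rangle=0$,

$$\langle p,Gq\rangle=\langle p,(G-1)q\rangle=sc\,\langle\psi_*,(G-1)\psi_*\rangle .$$

The upper bound follows from $G-1\le\delta/(2\eta)$. For $k\ne1$, the eigenvalue of $G$ on $\psi_k$ is at least $\beta[1-(E_k-E_0)/(2\eta+\delta+\gamma)]$. Averaging in $\psi_*$ gives

$$\langle\psi_*,(G-1)\psi_*\rangle\ge\frac{\delta}{2\eta}\left(1-\frac{2\eta+\delta}{2\eta+\delta+\gamma}\right)\ge\frac{\delta}{2\eta}(1-2\varepsilon).\qquad∎$$

## III. Results

### A. The tunneling splitting

**Theorem 1.** *Let $D=D(p,q)$. For every $\eta>0$ and $0<\kappa<1$,*

$$\Delta_0\ge4\eta\,e^{-\sqrt{1+\varepsilon}\,D},\tag{12}$$

$$\left(1-3\varepsilon-\frac{\varepsilon}{2\kappa}\right)\Delta_0\le(4\eta+2\delta)\,e^{-(1-\kappa)D}.\tag{13}$$

*In particular, if $\sigma=\sqrt{\varepsilon(1+D)}\le1/10$, then*

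$$-\frac{\sigma^2}{2}\le\ln\frac{\Delta_0}{4\eta e^{-D}}\le\frac{\delta}{2\eta}+2\sigma .\tag{14}$$

*Proof of (12).* Since $(H-E+\eta)u=2\eta\beta p$, identity (7) reads

$$Q[w]+\eta\|w\|^2=\tfrac12\int|\nabla w-w\nabla\ln u|^2+2\eta\beta\int w^2\frac pu .$$

By Cauchy–Schwarz, $\langle w,p\rangle^2\le\langle p,u\rangle\int w^2p/u$. As $\langle p,u\rangle\le\beta$, the last term above is at least $2\eta\langle w,p\rangle^2$.

Average the resulting inequality with the one for $v$, and use $|a|^2+|b|^2\ge\frac12|a-b|^2$ on the gradient terms. With $\theta_*=\frac12\ln(v/u)$ we obtain

$$Q[w]+\eta\|w\|^2\ge\tfrac12\int|\nabla\theta_*|^2w^2+\eta\left(\|w\|^2-\|w_\perp\|^2\right).$$

By (10), $\theta_*/\sqrt{1+\varepsilon}$ satisfies (4). So do its truncations to bounded intervals of values.

Jensen's inequality, $u\ge p$ and (11) give

$$2\langle\theta_*\rangle_p\le\ln\langle v/u\rangle_p\le\ln\langle p,v\rangle\le\ln\frac{\Delta_0}{4\eta}.$$

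The same bound holds for $-2\langle\theta_*\rangle_q$. Insert the truncations in (5) and pass to the limit by monotone convergence. The result is $\sqrt{1+\varepsilon}\,D\ge\ln(4\eta/\Delta_0)$, which is (12).

*Proof of (13).* We may assume that the bracket in (13) is positive. Let $\theta$ be admissible and $k=e^\theta u$. By (4) and (6),

$$0\le Q(u,e^{2\theta}u)=2\eta\beta\langle e^\theta p,k\rangle-\eta\|k\|^2 .$$

Equivalently, $\|k-\beta e^\theta p\|\le\beta\|e^\theta p\|$. Because $pq=0$, we have $\langle q,Gp\rangle=\langle e^{-\theta}q,\,k-\beta e^\theta p\rangle$. Lemma 2 then yields

$$(1-2\varepsilon)\Delta_0\le(4\eta+2\delta)\,\|e^\theta p\|\,\|e^{-\theta}q\|.\tag{15}$$

We now bound these norms by averages of $\theta$. For $0<t<1$ put $Y=e^{t\theta}$, $Z(t)=\langle Y^2\rangle_p$ and $I=\frac12\langle|\nabla Y|^2\rangle_p$. Admissibility and (8) give

$$I\le t^2Q[Yp]=t^2\left[I+(\eta+\delta)Z(t)\right].$$

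By (9), $Z(t)-Z(t/2)^2\le I/\gamma$. Hence

$$\left(1-\frac{\varepsilon t^2}{1-t^2}\right)Z(t)\le Z(t/2)^2 .$$

Iterate this along $t_j=2^{-j}\lambda$, where $\lambda=1-\kappa$. Since $\theta$ is bounded, $Z(t_j)^{2^j}\to e^{2\lambda\langle\theta\rangle_p}$. Also

$$\sum_{j\ge0}\frac{2^jt_j^2}{1-t_j^2}\le\frac{1-\kappa}{2\kappa}+\sum_{j\ge1}\frac{2^j}{4^j-1}\le\frac{1-\kappa}{2\kappa}+\frac43<\frac1{2\kappa}+1 .$$

Using $\prod_j(1-x_j)^{2^j}\ge1-\sum_j2^jx_j$ for $x_j\in[0,1]$, we find

$$\left(1-\varepsilon-\frac\varepsilon{2\kappa}\right)\|e^{\lambda\theta}p\|^2\le e^{2\lambda\langle\theta\rangle_p}.$$

The same holds with $(p,\theta)$ replaced by $(q,-\theta)$. Apply (15) to the admissible weight $\lambda\theta$, and note that

$$(1-2\varepsilon)\left(1-\varepsilon-\frac{\varepsilon}{2\kappa}\right)\ge1-3\varepsilon-\frac{\varepsilon}{2\kappa}.$$

Optimizing over $\theta$ gives (13).

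*Proof of (14).* The left side follows from (12) and $\sqrt{1+\varepsilon}\le1+\varepsilon/2$. For the right side take $\kappa=\sqrt{\varepsilon/(1+D)}$. Then $\kappa D\le\sigma$ and $3\varepsilon+\varepsilon/(2\kappa)\le0.8\sigma$, while $-\ln(1-0.8\sigma)\le\sigma$. ∎

Thus $\Delta_0\simeq4\eta e^{-D}$ throughout the window $\delta\ll\eta\ll\gamma/(1+D)$. Neither the dimension nor any derivative of $V$ enters the error. There may be one least-action path, several, or a continuum.

To compare with instanton theory, restore $\hbar$ and take a smooth symmetric potential with two nondegenerate global minima. Then $\Delta_0=\delta=e^{-(S+o(1))/\hbar}$, with $S$ the least action, and $\gamma$ can be taken of order $\hbar$ (Simon 1983, 1984). Choose $\eta=\delta^{2/3}\gamma^{1/3}$. Inequality (13) gives $D=O(1/\hbar)$, so the relative error in (14) is at most $e^{-(S/3-o(1))/\hbar}$. This is smaller than every power of $\hbar$.

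### B. Bounds from trial functions

Any admissible weight bounds $D$ from below. By (7), admissibility can be checked pointwise: it suffices to exhibit a smooth $\phi>0$ with $(H-E)\phi\ge\frac12|\nabla\theta|^2\phi$.

For the opposite bound, define a *flow* from $f$ to $g$ as a pair $(\phi,b)$ with the following properties. The function $\phi\ge0$ has finite $Q[\phi]$, the vector field $b$ has finite $\int\phi^2|b|^2$, and

$$\int\phi^2\,b\cdot\nabla\theta=\langle\theta\rangle_g-\langle\theta\rangle_f$$

for all bounded Lipschitz $\theta$. This is the weak form of $\nabla\cdot(\phi^2b)=f^2-g^2$.

**Theorem 2.** *If $D(f,g)$ is finite, then*

$$D(f,g)=\min_{\rm flows}A,\qquad A=Q[\phi]+\tfrac12\int\phi^2|b|^2 .\tag{16}$$

*Proof.* Write $D=D(f,g)$. The inequality $b\cdot\nabla\theta\le\frac12|b|^2+\frac12|\nabla\theta|^2$ and (4) give $D\le A$ for every flow.

Conversely, let $\mathcal K$ be the set of densities $m\ge0$ with $Q[\sqrt m]\le D$. The map $m\mapsto Q[\sqrt m]$ is convex and lower semicontinuous on $L^1$. Since $H$ has compact resolvent, $\mathcal K$ is convex and compact in $L^1$. For bounded Lipschitz $\theta$ define

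$$F(\theta,m)=\langle\theta\rangle_g-\langle\theta\rangle_f+Q[\sqrt m]-\tfrac12\int m|\nabla\theta|^2 .$$

Let $\ell^2=\sup_w\frac12\int|\nabla\theta|^2w^2/Q[w]$. If $\ell\le1$, then $F(\theta,0)\le D$. If $\ell>1$, then $\theta/\ell$ is admissible, and

$$\min_{m\in\mathcal K}F(\theta,m)\le\ell D-(\ell^2-1)D\le D .$$

The function $F$ is concave in $\theta$, and convex and lower semicontinuous on the compact convex set $\mathcal K$. Under these conditions the minimax theorem (Fan 1953) allows $\sup_\theta$ and $\min_m$ to be exchanged. Hence some $m$ satisfies $F(\theta,m)\le D$ for all $\theta$. Optimizing over multiples of $\theta$ gives

$$\left(\langle\theta\rangle_g-\langle\theta\rangle_f\right)^2\le2\left(D-Q[\sqrt m]\right)\int m|\nabla\theta|^2 .$$

The Riesz representation theorem in $L^2(m)$ now supplies a flow $(\sqrt m,b)$ with $A\le D$. ∎

A simpler upper bound uses a smooth family of normalized packets $f_t$, with $\partial_tf_t^2+\nabla\cdot(f_t^2b_t)=0$. Apply Cauchy–Schwarz and (4) to $d\langle\theta\rangle_{f_t}/dt=\langle b_t\cdot\nabla\theta\rangle_{f_t}$. This gives

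$$D(f_0,f_1)\le\int_0^1\sqrt{2Q[f_t]\,\langle|b_t|^2\rangle_{f_t}}\;dt .\tag{17}$$

For a packet carried rigidly along a curve, (17) is the WKB integral with $V$ replaced by the mean energy of the packet. Any curve is allowed, including the lowest-eigenvector path of Brangian *et al.*

It remains to replace the unknown $p$ and $q$ by trial states.

**Lemma 3.** *Let $\delta\le\eta$ and $\varepsilon\le\varepsilon'\le1/20$. Let $f,g\ge0$ be normalized, with $Q[f],Q[g]\le\varepsilon'\gamma$ and $\langle f,g\rangle\le\varepsilon'$. Suppose that both satisfy (9) in place of $p$. Then*

$$|D(f,g)-D(p,q)|\le7\varepsilon'.$$

A harmonic ground state satisfies (9) whenever all its frequencies are at least $\gamma$.

*Proof.* By (10), $\|f_\perp\|^2$ and $\|g_\perp\|^2$ are at most $2\varepsilon'$. The projections of $f$ and $g$ on the $(p,q)$ plane lie in the positive quadrant. They have squared lengths at least $0.9$ and scalar product at most $3\varepsilon'$. The cosine of the angle between them is therefore at most $10\varepsilon'/3$.

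Since $D$ is symmetric, we may assume that the projection of $f$ makes the smaller angle with $p$. Then $\langle f,q\rangle\le10\varepsilon'/3$. Writing $\langle f,p\rangle=\cos\alpha$, we get $\sin^2\alpha\le2\varepsilon'+(10\varepsilon'/3)^2\le2.56\,\varepsilon'$, and hence $\tan^2\alpha\le3\varepsilon'$.

For admissible $\theta$, (4) and (9) bound both $\mathrm{Var}_p\theta$ and $\mathrm{Var}_f\theta$ by $\varepsilon'$. Moreover,

$$\cos\alpha\,\left(\langle\theta\rangle_f-\langle\theta\rangle_p\right)=\big\langle f,(\theta-\langle\theta\rangle_p)p\big\rangle-\big\langle p,(\theta-\langle\theta\rangle_f)f\big\rangle .$$

The vector $(\theta-\langle\theta\rangle_p)p$ is orthogonal to $p$, so the first term has modulus at most $\sqrt{\varepsilon'}\sin\alpha$. The second is bounded in the same way. Thus $|\langle\theta\rangle_f-\langle\theta\rangle_p|\le2\sqrt3\,\varepsilon'$. The same argument applies to $g$ and $q$, and $4\sqrt3<7$. ∎

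Take such $f$ and $g$. Let $A$ be the action of any flow between them, or the integral (17). Let $\Theta=\langle\theta\rangle_g-\langle\theta\rangle_f$ for any admissible $\theta$. Whenever the denominator is positive,

$$4\eta\,e^{-\sqrt{1+\varepsilon}\,(A+7\varepsilon')}\;\le\;\Delta_0\;\le\;\frac{(4\eta+2\delta)\,e^{-(1-\kappa)(\Theta-7\varepsilon')}}{1-3\varepsilon-\varepsilon/(2\kappa)} .\tag{18}$$

By Theorem 2, the optimal values of $A$ and $\Theta$ coincide.

No exact wave function appears in (18). The spectrum enters only through $\eta$, $\delta$ and $\gamma$. It is therefore enough to bound $E_2$ from below and to bracket $E_0$ and $E_1$ within a fraction of $\eta$. This tolerance can be exponentially larger than $\Delta_0$.

### C. Validity of the one-dimensional reduction

Write $r=(x,y)$, with $x$ a Cartesian reaction coordinate. Let $U(x)$ and $\chi_x>0$ be the lowest eigenvalue and normalized eigenfunction of $h(x)=-\frac12\nabla_y^2+V(x,y)$. We assume that $x\mapsto\chi_x$ is $C^1$ in $L^2$. Primes on functions denote derivatives in $x$.

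The 1D Hamiltonian is $\tilde H=-\frac12\partial_x^2+U$. Its levels are $e_k$, and its other quantities carry a tilde. Let $\Gamma>0$ be a lower bound for $e_2-e_1$ and for the gap of $h(x)$ above $U(x)$ at every $x$. The diagonal correction (Born and Huang 1954) and the cranking mass (Inglis 1956) are

$$W=\tfrac12\|\chi'\|^2,\qquad M=1+2\langle\chi',(h-U)^{-1}\chi'\rangle\le1+4W/\Gamma .$$

With $\bar W=\sup_xW$, define

$$\nu=\frac{\tilde\delta+\bar W}{\Gamma},\qquad L=\ln\frac{\Gamma}{\tilde\Delta_0},\qquad\Lambda=\nu L .$$

**Theorem 3.** *There are absolute constants $\nu_0,C>0$, independent of $n$, $V$ and $\hbar$, such that $\nu\le\nu_0$ implies*

$$\left|\ln\frac{\Delta_0}{\tilde\Delta_0}\right|\le C\max(\Lambda^{1/3},\Lambda).\tag{19}$$

*Proof. Step 1: the low levels.* For $a(x)=\|w(x,\cdot)\|$ we have $|a'|\le\|\partial_xw\|$, and so

$$\langle w,Hw\rangle\ge\langle a,\tilde Ha\rangle .\tag{20}$$

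For a product state, $\langle a\chi,Ha\chi\rangle=\langle a,(\tilde H+W)a\rangle$. These relations give the familiar bounds $E_0\ge e_0$ and $E_1\le e_1+\bar W$ (cf. Epstein 1966).

To bound $E_2$, write $w=\tilde\psi_0(x)\Psi_x(y)$, with $\Psi_x=\alpha(x)\chi_x+\Psi_x^\perp$ and $\Psi_x^\perp$ orthogonal to $\chi_x$. The ground-state identity in the variable $x$ gives

$$B:=\langle w,(H-e_0)w\rangle\ge\int\tilde\psi_0^2\left(\tfrac12\|\Psi'\|^2+\Gamma\|\Psi^\perp\|^2\right)dx .$$

Since $\alpha'=\langle\chi,\Psi'\rangle+\langle\chi',\Psi^\perp\rangle$, Cauchy–Schwarz bounds $\frac12\alpha'^2$ by $1+\nu$ times the bracket.

Impose the two linear conditions that $\tilde\psi_0\alpha$ be orthogonal to $\tilde\psi_0$ and $\tilde\psi_1$. Then

$$\Gamma\|\tilde\psi_0\alpha\|^2\le\tfrac12\int\tilde\psi_0^2\alpha'^2\le(1+\nu)B,$$

so $\Gamma\|w\|^2\le(2+\nu)B$. The min-max principle gives $E_2-E_1\ge\Gamma/(2+\nu)-\nu\Gamma$. For $\nu\le1/10$ we may therefore take $\gamma=\Gamma/3$ for both $H$ and $\tilde H$.

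*Step 2: comparison of distances.* For bounded Lipschitz $Y$ let $\bar Y(x)=\int Y\chi^2dy$ and $z=(Y-\bar Y)\chi$. Then

$$\bar Y'=\int\chi^2\partial_xY\,dy+2\langle\chi',z\rangle,\qquad\langle z,(h-U)z\rangle=\tfrac12\int\chi^2|\nabla_yY|^2dy .$$

Cauchy–Schwarz for the form $h-U$ gives $4\langle\chi',z\rangle^2\le(M-1)\int\chi^2|\nabla_yY|^2dy$. Consequently

$$\bar Y'^2\le M\int\chi^2|\nabla Y|^2dy .\tag{21}$$

Put $f=\tilde p\chi$ and $g=\tilde q\chi$. By Lemma 1 for $\tilde H$, (21) and the transverse gap,

$$\mathrm{Var}_fY=\mathrm{Var}_{\tilde p}\bar Y+\int\tilde p^2\|z\|^2dx\le\frac{2+4\nu}{\Gamma}\cdot\tfrac12\langle|\nabla Y|^2\rangle_f .$$

So $f$ satisfies (9) with $\gamma=\Gamma/3$, and so does $g$.

Let $\tilde D_E$ be the distance between $\tilde p$ and $\tilde q$ for $\tilde H$ at reference energy $E<e_0$. By (20), a weight $\theta(x)$ admissible for $\tilde H$ is admissible for $H$. Conversely, let $\theta$ be admissible for $H$. Testing (4) on $a\chi$ and using (21) shows that $\bar\theta/\sqrt{1+4\nu}$ is admissible for $\tilde H$ at energy $E-\bar W$. Hence

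$$\tilde D_E\le D(f,g)\le\sqrt{1+4\nu}\;\tilde D_{E-\bar W}.\tag{22}$$

*Step 3: choice of parameters.* Set

$$\zeta=\min(1,\Lambda^{1/3}),\quad\eta_1=\frac{\nu\Gamma}\zeta,\quad E=e_0-\eta_1,\quad\varepsilon'=\frac{6\nu}\zeta,\quad\kappa=\frac{\varepsilon'}\zeta,$$

and let $\rho=\max(\Lambda^{1/3},\Lambda)$. Since $\tilde\Delta_0\le\nu\Gamma$, we have $L\ge1$. It follows that

$$\nu\le\varepsilon'\le\kappa\le6\nu^{1/3},\qquad\kappa L=6\rho,\qquad\zeta\le\rho .$$

Choose $\nu_0$ so that $6\nu_0^{1/3}\le1/20$.

Consider the three problems $(H,E)$, $(\tilde H,E)$ and $(\tilde H,E-\bar W)$. In each, $\eta\ge\eta_1$ and $\eta+\delta\le(1+\zeta)\eta_1$. Thus $\delta\le\eta$, $\varepsilon\le\varepsilon'$ and $\varepsilon/(2\kappa)\le\zeta/2$. In each case Theorem 1 gives

$$\frac{X}{1+\kappa}\le D\le\frac{X+O(\rho)}{1-\kappa},\qquad X=\ln\frac{4\eta_1}{\Delta_0},\tag{23}$$

where all implied constants are absolute.

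For $\tilde H$ we have $0\le\tilde X\le L$. Both outer members of (22) therefore equal $\tilde X+O(\rho)$. Lemma 3 applies, because $fg=0$ and $Q[f],Q[g]\le2\eta_1=\varepsilon'\gamma$. It gives $D(p,q)=\tilde X+O(\rho)$. Finally, (23) for $H$ gives $X=\tilde X+O(\rho)$, which is (19). ∎

The 1D splitting is thus correct, prefactor included, as $\Lambda\to0$, however many anharmonic transverse modes there are.

The criterion is explicit for a harmonic valley with floor $y_0(x)$, frequencies $\omega_k(x)$ and unit eigenvectors $\hat n_k(x)$. Then $U=V(x,y_0)+\frac12\sum_k\omega_k$. Differentiating the Gaussian $\chi_x$ gives

$$W=\frac14\sum_k\omega_k(\hat n_k\cdot y_0')^2+\frac1{16}\sum_k\left(\frac{\omega_k'}{\omega_k}\right)^2+\frac1{16}\sum_{k\ne l}\frac{(\omega_k-\omega_l)^2}{\omega_k\omega_l}(\hat n_k\cdot\hat n_l')^2 .\tag{24}$$

The three terms describe the displacement of the valley, the change of its frequencies and the rotation of its axes. Couplings of these kinds are familiar from the reaction-path Hamiltonian (Miller *et al.* 1980). Constant frequencies remove only the second term.

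### D. Constant eigenvalues are not sufficient

We now show that rotation of the axes alone can invalidate the 1D result. The mechanism is akin to the repulsion caused by twisting a waveguide (Ekholm *et al.* 2008).

**Theorem 4.** *There are three-dimensional double wells with a common straight least-action path, a common energy profile, and transverse Hessian eigenvalues constant along the path, for which $\delta/\tilde\Delta_0$ is arbitrarily small. Since $\Delta_0\le\delta$, so is $\Delta_0/\tilde\Delta_0$.*

*Proof.* Let $V_0(x)$ be a fixed positive multiple of $(x^2-4)^2$. Let $\tau(x)$ be smooth, constant on each side of $(-1,1)$, with $\tau'>0$ inside. Let $K(\alpha)$ be the matrix $\mathrm{diag}(1,49)$ with its axes rotated through the angle $\alpha$. For $y\in\mathbb R^2$ put

$$V(x,y)=V_0(x)+\tfrac12\omega^2\,y\cdot K(j\tau(x))\,y .$$

Since $V\ge V_0$, with equality only at $y=0$, the least-action path is the segment of the $x$ axis joining the minima. The Hessian eigenvalues on it are $V_0''$, $\omega^2$ and $49\omega^2$. For large $\omega$ the path also follows the lowest eigenvector. We have $U=V_0+4\omega$, so $\tilde\Delta_0>0$ does not depend on $\omega$ or $j$.

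Let $\mu_\infty$ be the lowest Dirichlet level of $-\frac12\partial_x^2+V_0$ on $x>1$. Two product states supported in $x>1$ and $x<-1$ give $E_1\le4\omega+\mu_\infty$.

Now let $j\to\infty$ at fixed $\omega$. By the Riemann–Lebesgue lemma, $K(j\tau(x))$ converges weak-* on $(-1,1)$ to $25$ times the identity. For this averaged potential, the transverse zero-point energy on $(-1,1)$ is $5\omega$.

The ground states have bounded energy, so subsequences converge strongly in $L^2$ and weakly in $H^1$. Along such a subsequence the potential energy converges on each bounded set. Since $V\ge0$, $\liminf E_0$ is at least the ground level of the averaged potential. By (20), that level is at least $4\omega+\mu(\omega)$, where $\mu(\omega)$ is the ground level of

$$-\tfrac12\partial_x^2+V_0+\omega\mathbf 1_{|x|<1}.$$

Hence $\limsup_{j\to\infty}\delta\le\mu_\infty-\mu(\omega)$. By monotone convergence of forms, the right side tends to zero as $\omega\to\infty$. ∎

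## IV. Conclusions

The tunneling splitting of an isolated doublet is determined by the single distance $D$, with the explicit errors of Theorem 1. Trial weights and trial flows bound it from opposite sides through (18), for symmetric and asymmetric wells and for arbitrary paths. The eigenvalue test of Brangian *et al.* does not guarantee the 1D result, whereas the condition $\Lambda\ll1$ does, once the transverse zero-point energy is included in the profile.

The results have three limitations. The bounds are tight only if $\delta(1+D)\ll\gamma$, which can hold in a finite cluster but fails in a bulk sample with arbitrarily soft phonons. Inequality (18) needs trial energies accurate to a small fraction of $\gamma$, which in a large cluster may require better than harmonic states. Theorem 3 uses a Cartesian reaction coordinate, and its constants and exponent are not optimized. We have not evaluated the bounds numerically for silica.

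## References

Agmon, S., 1982, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton University Press).

Aida, S., and Stroock, D., 1994, *Math. Res. Lett.*, **1**, 75.

Anderson, P.W., Halperin, B.I., and Varma, C.M., 1972, *Phil. Mag.*, **25**, 1.

Benamou, J.-D., and Brenier, Y., 2000, *Numer. Math.*, **84**, 375.

Born, M., and Huang, K., 1954, *Dynamical Theory of Crystal Lattices* (Clarendon Press).

Bovier, A., Gayrard, V., and Klein, M., 2005, *J. Eur. Math. Soc.*, **7**, 69.

Brangian, C., Pilla, O., and Viliani, G., 1999, arXiv:cond-mat/9905261.

Combes, J.M., and Thomas, L., 1973, *Commun. Math. Phys.*, **34**, 251.

Connes, A., 1989, *Ergod. Theory Dyn. Syst.*, **9**, 207.

Daldoss, G., Pilla, O., Viliani, G., Brangian, C., and Ruocco, G., 1999, *Phys. Rev.* B, **60**, 3200.

Devyver, B., Fraas, M., and Pinchover, Y., 2014, *J. Funct. Anal.*, **266**, 4422.

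Donsker, M.D., and Varadhan, S.R.S., 1975, *Proc. Natl. Acad. Sci. USA*, **72**, 780.

Ekholm, T., Kovařík, H., and Krejčiřík, D., 2008, *Arch. Ration. Mech. Anal.*, **188**, 245.

Epstein, S.T., 1966, *J. Chem. Phys.*, **44**, 836.

Fan, K., 1953, *Proc. Natl. Acad. Sci. USA*, **39**, 42.

Fiechter, M.R., Laude, G., and Richardson, J.O., 2025, arXiv:2510.26592.

Helffer, B., and Sjöstrand, J., 1984, *Commun. Partial Differ. Equ.*, **9**, 337.

Inglis, D.R., 1956, *Phys. Rev.*, **103**, 1786.

Khomenko, D., Scalliet, C., Berthier, L., Reichman, D.R., and Zamponi, F., 2020, *Phys. Rev. Lett.*, **124**, 225901.

Kirsch, W., and Simon, B., 1985, *Commun. Math. Phys.*, **97**, 453.

Lawrence, J.E., Dušek, J., and Richardson, J.O., 2023, arXiv:2304.10963.

Miller, W.H., Handy, N.C., and Adams, J.E., 1980, *J. Chem. Phys.*, **72**, 99.

Mocanu, F.C., Berthier, L., Ciarella, S., Khomenko, D., Reichman, D.R., Scalliet, C., and Zamponi, F., 2023, *J. Chem. Phys.*, **158**, 014501.

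Phillips, W.A., 1972, *J. Low Temp. Phys.*, **7**, 351.

Richardson, J.O., and Althorpe, S.C., 2011, *J. Chem. Phys.*, **134**, 054109.

Shapiro, J., 2026, arXiv:2608.23342.

Simon, B., 1983, *Ann. Inst. H. Poincaré* A, **38**, 295.

Simon, B., 1984, *Ann. Math.*, **120**, 89.

Trenins, G., *et al.*, 2023, arXiv:2305.11002.
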